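\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\sV}{\mathcal V}
\newcommand{\sS}{\mathcal S}
\newcommand{\sT}{\mathcal T}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Symmetric Powers of Matroids and Commuting Linear Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

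\begin{abstract}
Anderson showed that a tropical linear space is the variety of a tropical ideal exactly when its valuated matroid has symmetric powers of every degree. We determine which valuated matroids these are: they are those realized by pairwise commuting linear forms with coefficients in a valued skew field. No hypothesis on rank or connectivity is needed. In particular, every matroid whose Bergman fan is the variety of a tropical ideal is representable over a skew field. We construct the skew field from minors of the symmetric powers.
\end{abstract}

\maketitle

\section{Introduction}

Multilinear algebra supplies tensor products and symmetric powers for every matroid represented over a field. Lov\'asz \cite{Lov}, Mason \cite{Mas} and Las Vergnas \cite{LV} asked how much of this survives for abstract matroids, and it turned out that such products may fail to exist. The subject returned with the tropical ideals of Maclagan and Rinc\'on \cite{MR}. Draisma and Rinc\'on \cite{DR} used an obstruction of Las Vergnas to find a Bergman fan that is not the variety of a tropical ideal, and Anderson \cite{And} proved that a missing symmetric power is the only possible cause. His criterion asks for infinitely many auxiliary matroids. In this paper we replace it by a condition on a single matrix.

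We use the min-plus convention, and refer to \cite{Oxl} for matroids and to \cite{And} for valuated matroids and tropical ideals. Throughout, $\sV$ is a valuated matroid of rank $r$ on a finite set $E$, with underlying matroid $M$. Its tropical linear space $\trop(\sV)$ carries the constant weight $1$. We treat the elements of $E$ as variables, so that $\Sym_d(E)$ is the set of monomials of degree $d$.

\begin{definition}[\cite{And}]
A \textbf{$d$th symmetric power} of $\sV$ is a sequence of valuated matroids $\sV_1=\sV,\sV_2,\dots,\sV_d$ on the sets $\Sym_i(E)$, with $\rk\sV_d=\binom{r+d-1}{d}$, that satisfies the following. Multiplication by a monomial of degree $d-i$ identifies $\sV_i$ with a restriction of $\sV_d$, unless the monomial is divisible by a loop, in which case its multiples are loops.
\end{definition}

Let $D$ be a skew field with a valuation $\val\colon D\to\mathbb R\cup\{\infty\}$. A family $(\ell_e)_{e\in E}$ in a left $D$-vector space \textbf{realizes} the valuated matroid generated by the vectors $(\val\lambda_e)_{e\in E}$ with $\sum\lambda_e\ell_e=0$.

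\begin{definition}
A \textbf{commuting realization} of $\sV$ is a realization by pairwise commuting linear forms $\ell_e$ in the polynomial ring $D[t_1,\dots,t_r]$ over a valued skew field $D$. The variables $t_i$ are central.
\end{definition}

The forms $\ell_e=\sum_i a_{ei}t_i$ commute exactly when
\begin{equation}\label{eq:manin}
[a_{ei},a_{fi}]=0\qquad\text{and}\qquad [a_{ei},a_{fj}]+[a_{ej},a_{fi}]=0
\end{equation}
for all indices. Such matrices are known as Manin matrices \cite{Man,CFR}.

\begin{theorem}\label{thm:main}
For every valuated matroid $\sV$ the following are equivalent.
\begin{enumerate}
\item[(i)] $\trop(\sV)$ is the variety of a tropical ideal.
\item[(ii)] $\sV$ has a $d$th symmetric power for every $d$.
\item[(iii)] $\sV$ has a commuting realization.
\end{enumerate}
\end{theorem}

The equivalence of (i) and (ii) is Anderson's main theorem \cite[Theorem 1.4]{And}. That (iii) implies (ii) is an easy extension of the usual construction over a field. Our contribution is the converse.

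\begin{corollary}\label{cor:skew}
If the Bergman fan of a matroid is the variety of a tropical ideal, then the matroid is representable over a skew field.
\end{corollary}

Earlier obstructions concern particular matroids, and they already appear in low degree. Draisma and Rinc\'on \cite{DR} treat $V_8\oplus U_{2,3}$, where $V_8$ is the V\'amos matroid, Anderson \cite{And} gives an infinite family, and Nakajima \cite{Nak} shows that $V_8$ has no second symmetric power. Corollary~\ref{cor:skew} bounds no degree, but it excludes every matroid that is not representable over a skew field. For the relations among the axioms for symmetric powers, see Jackson and Tanigawa \cite{JT}.

The closest result in spirit is that of B\'erczi, Geh\'er, Imolay, Lov\'asz, Padr\'o and Schwarcz \cite{BGILPS}: a connected matroid is representable over a skew field if and only if it admits iterated tensor products with $U_{2,3}$. There, many linked copies of the matroid are given in advance. Here the main difficulty is to find such copies. In rank two, the lattice picture that we use resembles Doliwa's Desargues maps \cite{Dol}. The passage from copies to coordinates uses Weil's idea of a group chunk \cite{Weil} and a theorem of Malcolmson \cite{Mal}. Commuting forms over division rings also appear in recent work on the Eisenbud--Green--Harris conjecture \cite{OAI}.

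In Section~\ref{sec:powers} we assemble the symmetric powers into one matroid $N$ on Laurent monomials. In Section~\ref{sec:networks} we study minors of $N$ supported near long lattice paths. These act as wires, with one sort of wire for each flag of flats. Different sorts meet at each monomial, and the key point is that this meeting can be reproduced arbitrarily often, far from the monomial itself. In Section~\ref{sec:coordinates} we use these copies to do linear algebra inside $N$.

\section{Symmetric Powers}\label{sec:powers}

\subsection{Commuting Linear Forms}

\begin{proposition}\label{prop:easy}
A valuated matroid with a commuting realization has symmetric powers of every degree.
\end{proposition}

\begin{proof}
For a monomial $u$, let $\ell^u$ be the corresponding product of forms. Let $\sV_d$ be realized by the $\ell^u$ of degree $d$. Right multiplication by $\ell^v$ is left linear and sends $\ell^u$ to $\ell^{uv}$. It is injective when $\ell^v\neq0$, because $D[t_1,\dots,t_r]$ is a domain. This gives the restriction property. The $\ell_e$ span the linear forms and $t_i$ is central, so $t_i\ell^u\in\sum_eD\ell_e\ell^u$. By induction the $\ell^u$ of degree $d$ span all forms of degree $d$, which gives the rank.
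\end{proof}

\subsection{Reductions}

Let $\mu$ be the Pl\"ucker vector of $\sV$. We call $\sV$ a \textbf{generic extension} of $\sV\setminus e$ if there are constants $c_f\in\mathbb R\cup\{\infty\}$ with
\[
\mu(S+e)=\min_{f\ne e}\,\bigl(c_f+\mu(S+f)\bigr)\qquad\text{for all }S\subset E-e.
\]
Generic extensions preserve (iii). Indeed, for each finite $c_f$ we adjoin a central indeterminate $s_f$ with Gauss valuation $c_f$, and put $\ell_e=\sum s_f\ell_f$. In the same way we can rescale an element. Adding a coloop, as a new variable, and deleting an element that is not a coloop also preserve (iii).

\begin{lemma}\label{lem:reduce}
It suffices to prove that (ii) implies (iii) when $M$ is simple, has corank at least $3$, and has all cocircuits of rank at least $3$.
\end{lemma}

\begin{proof}
Condition (ii) passes to minors \cite[Theorem 1.5]{And}, so we may induct on $|E|$. Valuated matroids of rank at most $2$ are realizable over a valued field (see \cite{SS}), and hence so are their duals. Coloops can be removed, and loops and parallel elements are generic extensions. If $\{e,f\}$ is a cocircuit, we obtain $\sV$ from $\sV/f$ by adding $f$ as a coloop and replacing $e$ by a generic extension supported on $\{e,f\}$.

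Now let $M$ be simple, with a cocircuit $C$ of rank $2$ and size at least $3$. After rescaling, $\mu(S+e)$ does not depend on $e\in C$ when $S\subset E\setminus C$. For such $S$ and $e,f\in C$ we can write $\mu(S+e+f)=\nu(S)+\delta(e,f)$, with $\delta(e,e)=\infty$. By the three-term Pl\"ucker relations, the minimum of $\delta(e,f),\delta(e,g),\delta(f,g)$ is always attained twice. Choose distinct $e,f$ with $\delta(e,f)$ maximal and a third element $g\in C$, and put $\epsilon=\delta(e,f)-\delta(f,g)\ge0$. Then
\[
\delta(e,k)=\min\bigl(\delta(f,k),\ \epsilon+\delta(g,k)\bigr)\qquad\text{for all }k\in C-e.
\]
So $\sV$ is a generic extension of $\sV\setminus e$, with $c_f=0$ and $c_g=\epsilon$.
\end{proof}

From now on $\sV$ satisfies (ii) and the conditions of Lemma~\ref{lem:reduce}. In particular $r\geq3$, and every connected component has at least five elements.

\subsection{Laurent Monomials}

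By the compactness argument in the proof of \cite[Theorem 1.4]{And}, there is one sequence $\sV_1,\sV_2,\dots$ whose initial segments are all symmetric powers. Clearing denominators defines a finitary, translation invariant valuated matroid $N$ on the Laurent monomials of degree zero. Only its underlying matroid is used before Section~\ref{sec:valuation}.

If $\deg m=-1$, the \textbf{simplex} $mE$ is a copy of $\sV$. Consequently, if $B$ is a basis of $M$ and $\deg m=-k$, then $m\Sym_k(B)$ spans $m\Sym_k(E)$. It is independent by the rank condition.

A \textbf{$B$-set} is a subset of $N$ that is a translate of a set of Laurent monomials in the variables of $B$. We write $u(S)$ for the sum of the exponents of $u$ over $S\subset E$. Sets are \textbf{skew} if the rank of their union is the sum of their ranks, and $x\parallel y$ means $\cl(x)=\cl(y)$.

\begin{lemma}\label{lem:order}
Let $G_1,\dots,G_k$ be the flats of a chain, listed in any order, each spanned by a subset of the basis $B$. Compare monomials lexicographically by $(u(G_1),\dots,u(G_k))$. If $A$ is a $B$-set and every monomial of $A'$ is larger than every monomial of $A$, then $A$ is independent in $N/A'$.
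\end{lemma}

\begin{proof}
Extend the list to all flats $F_i=\cl(b_1,\dots,b_i)$ of a complete flag, where $B=\{b_1,\dots,b_r\}$. The elements of $A$ now have distinct values. So it is enough to show that no monomial lies in the closure of finitely many larger ones, and we may clear denominators.

If $e\in F_i\setminus F_{i-1}$, then $me$ and $mb_i$ are parallel modulo the larger monomials $mb_j$ with $j<i$. By descending induction, every monomial is parallel to the monomial in $B$ of the same value, modulo larger monomials in $B$. The monomials in $B$ are independent, and the claim follows.
\end{proof}

A \textbf{flag} $\sigma$ is a maximal chain of flats $\emptyset=F_0\subset\dots\subset F_r=E$. Its \textbf{blocks} are the sets $F_i\setminus F_{i-1}$, and its top block $C_\sigma$ is a cocircuit. A \textbf{step} of $\sigma$ is a quotient $f/g$ of distinct elements of one block, and we call $g$ a \textbf{facet} of $\sigma$. Since the corank is at least $3$, each flag has at least four facets. The steps generate a group $\Lambda_\sigma$. A \textbf{channel} is a flag $\sigma$ together with a coset $u\Lambda_\sigma$.

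For a step $f/g$ in $F_i\setminus F_{i-1}$, choose a circuit $C\subset F_{i-1}+f+g$ containing $f$ and $g$. An \textbf{edge} of $\sigma$ joins $mg$ to $mf$. Its simplex is $mE$, and its \textbf{insulation} is $m(C-f-g)$. Contracting the insulation makes the two ends parallel. We also use \textbf{cut} edges, for which we contract all of the insulation except one monomial, the \textbf{link}. Then each of the two ends and the link lies in the closure of the other two.

The vector $(u(F_1),\dots,u(F_r))$ is constant on a channel. We call a monomial \textbf{high} if its vector is lexicographically larger. In the notation above, all of $mF_{i-1}$ is high.

\begin{lemma}\label{lem:cycle}
Let $T$ be a set of high monomials that contains the contracted insulation of a cut edge in the channel. If the ends of this edge are parallel in $N/T$, then its link lies in $\cl(T)$.
\end{lemma}

\begin{proof}
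Otherwise $T$ and the link would span an end, contrary to Lemma~\ref{lem:order}.
\end{proof}

\section{Networks}\label{sec:networks}

\subsection{Free Networks}

A \textbf{network} consists of edges and of finitely many \textbf{cores}. A core is a set of monomials with a specified subset to be contracted. The ends of the edges are called \textbf{sites}, and a site in a core is a \textbf{terminal}. We require each site to be joined to exactly one terminal by uncut edges, along a unique path. The edges form a finite set together with finitely many \textbf{rays}, that is, paths with sites $v(f/g)^i$ for $i\geq0$. The \textbf{minor} of the network is obtained by making all the specified contractions, and restricting to the cores, sites and links.

For each edge, extend its two ends to a basis of its simplex, and call the $r-2$ added monomials a \textbf{filling}. The network is \textbf{free} if the fillings and the non-terminal sites are distinct and form an independent set, and this set and the cores are mutually skew. This is a rank count, so it does not depend on the fillings.

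\begin{lemma}\label{lem:free}
The minor of a free network restricts on the cores to the direct sum of their own minors. The minor of a subnetwork is a restriction of the minor of the network.
\end{lemma}

\begin{proof}
Add first the cores, then the uncut edges in order of distance from the terminals, and then the cut edges. The new end and the filling of an uncut edge are independent modulo everything added before. Its insulation together with its old end is independent, so the insulation is skew to everything added before. The contracted insulation of a cut edge can be included in its filling, so the same holds there. For the second statement, add the subnetwork first.
\end{proof}

\subsection{Moving Rays}

A ray with step $f/g$ lies \textbf{on the facet} $g$ and has \textbf{numerator} $f$. When $g$ is understood, the \textbf{class} of $h\neq g$ is $[h]=\cl(g,h)-g$, and the \textbf{level} of a monomial $u$ in this class is $u([h])$. The sites of the ray have a constant level in each class other than $[f]$. We give the ray level $+\infty$ in $[f]$.

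A family of rays on a facet is \textbf{separated} if every subfamily with at least two members has a class in which one member is at least $10$ below the others. A ray is \textbf{dominant} in a class if it is at least $10$ below all other rays on its facet there.

All our proofs of freeness follow one pattern. We start with a free network and choose $L$ so large that the \textbf{box} of monomials with all exponents at least $-L$ contains everything but the tails of the rays. On each tail only the exponent of the facet drops below $-L$, and the level in the class of the numerator is as large as we need. We then alter the network outside the box, and show that what lies outside is independent modulo the box.

To do so we truncate the rays and \textbf{peel}. We choose $g$ and remove the monomials whose exponent of $g$ has the least value $t<-L$. They must be independent in their \textbf{layer}, that is, modulo all monomials with $u(g)>t$. Then we repeat. Within a layer, Lemma~\ref{lem:order} gives two rules.
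\begin{enumerate}
\item[(P1)] A $B$-set with $g\in B$ is independent. If also $h\in B$, it is independent modulo all monomials whose level in $[h]$ exceeds all of its own.
\item[(P2)] The set $m\Sym_k(E-g)$ is skew to the set of monomials whose level in $[h]$ exceeds $m([h])+k$.
\end{enumerate}
For (P2), note that $m\Sym_k(B-g)$ spans this set in the layer. With fillings taken from a basis $B\ni f,g$, a ray meets the layer of its site $v$ in $(v/f)(B-g)$. So a separated family is independent in each layer, since we can remove its members one at a time.

A \textbf{jog} for a ray of $\sigma$ with step $f/g$ is a step $f'/h$ of $\sigma$ with $f',h\neq g$ and $[h]\neq[f],[f']$.

\begin{lemma}\label{lem:moves}
Suppose that the rays on each facet are separated, both before and after the move. Each of the following moves, made far enough along a ray with step $f/g$, preserves freeness.
\begin{enumerate}
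\item Inserting one edge whose step is a jog.
\item \textbf{Sprouting}: attaching a path of ten edges with a jog as step, followed by a new ray with step $f/g$. Here we assume separation by $50$ before the move.
\item Changing the numerator to $f'$, if the ray is dominant in a class other than $[f']$.
\item \textbf{Turning}: continuing forever with a jog $f'/h$ as step, if the ray is dominant in $[h]$. The new ray is dominant on the facet $h$ in the class of $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider edges with step $s=f'/h$ that start at the site $v$, and take a basis $B'\ni g,h,f'$. Their new sites and fillings are $(vs^i/h)(B'-h)$ for $i=0,1,\dots$. These form a $B'$-set that lies in the layer of $v$ and the preceding layer. Their levels in $[h]$ are less than $v([h])$, while the monomials of the old ray have level at least $v([h])$. By (P1), the two are jointly independent in each layer.

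In (1) their union in a layer lies in a set $m\Sym_3(E-g)$ whose levels are within $3$ of those of the ray, apart from the class $[f]$. In (2) the same holds with $12$ in place of $3$. By (P2) we can therefore remove it in place of the ray. In (3) we remove the dominant ray first.

In (4) we peel the facet $h$ first. As $f,f'\notin\cl(g,h)$, the level of the new ray in the class of $g$ is $v(g)$ up to a bounded error, so it is dominant. We then peel the facet $g$. What is left of the new edges is below everything else in $[h]$, and (P1) applies.
\end{proof}

Call $g\in C_\sigma$ a \textbf{good} facet of $\sigma$ if for every numerator $f\in C_\sigma-g$ there are jogs $\eta=f/h$ and $\zeta=a/b$ with $[h]\neq[b]$. We fix such jogs, and call $[h]$ and $[b]$ the \textbf{marks} of a ray with step $f/g$.

\begin{lemma}\label{lem:good}
If $C_\sigma$ is not covered by two lines through $g\in C_\sigma$, then $g$ is good. Every flag has a good facet.
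\end{lemma}

\begin{proof}
In the first case $C_\sigma-g$ meets three classes, and we take $\zeta=f/b$. In general, take an independent triple in $C_\sigma$. Choose a facet $y$ of $\sigma$ outside the triple, in $C_\sigma$ if possible. It lies on at most one side of the triangle, so it lies on neither side through some vertex $g$. If $y\in C_\sigma$, the first case applies. Otherwise $C_\sigma$ is the triple, and we take $\zeta=y'/y$ with $y'$ in the block of $y$.
\end{proof}

A \textbf{target} for a step $f/g$ of $\sigma$ is a good facet $g^*$ such that $g^*=g$ or $g^*\notin\cl(f,g)$. Every facet $g$ has a step with a target. Indeed, fix a good facet $g^*$. Any numerator works if $g\notin C_\sigma$ or $g=g^*$, and otherwise we take $f\notin\cl(g,g^*)$.

We will need to compare overlapping networks. A \textbf{system} is a finite set of free networks, its \textbf{members}, whose rays are of two kinds.
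\begin{itemize}
\item There are \textbf{bare} rays, at most one on each facet in each member.
\item The other rays are \textbf{parked}. They lie on good facets and are linearly ordered. In both of its marks, a parked ray is at least $100$ below all earlier parked rays and all bare rays on its facet.
\end{itemize}
These rays are separated. A move on a ray is made simultaneously in all members that contain it, or in specified ones if it adds a branch. This is possible because each member only asks that the move be made far enough out.

\begin{proposition}\label{prop:route}
In a system we can do each of the following.
\begin{enumerate}
\item[(a)] Make all parked rays arbitrarily low in their marks.
\item[(b)] Given a bare ray of $\sigma$ and a target for its step, attach to it a path of edges of $\sigma$ that ends in a new parked ray on the target.
\item[(c)] Join two parked rays in the same channel by a path with one cut edge, leaving both rays in place.
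\end{enumerate}
\end{proposition}

\begin{proof}
To \textbf{deepen} a ray on a good facet, insert the jog $\eta$ many times, and then $\zeta$ many but far fewer times. This makes it as low as we please in both marks. Since $\eta$ changes only one finite level, a dominant ray stays dominant in some class throughout. For (a), deepen the parked rays from the last to the first, by rapidly decreasing amounts.

To \textbf{push} from a ray along a jog $f'/h$, sprout along this jog and repeat it until the new ray is dominant in $[h]$. We do so only from a bare ray, or from a parked ray along its jog $\eta$. Then the rays stay separated. To see this, consider a subfamily containing the new ray, and regard the bare ray as the earliest. If the subfamily contains a parked ray later than the parent, use a mark of the last such ray other than $[h]$. Otherwise use $[h]$.

For (b), let the step be $f/g$ and the target $g^*$. If $g^*=g$, push along $\eta$ and deepen. Otherwise take $f'\in C_\sigma\setminus\cl(g,g^*)$, push along $f'/g^*$, turn, and deepen.

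For (c), let the rays be $\alpha$ and $\beta$. Push a ray $\alpha'$ from $\alpha$ and deepen it. It is now dominant in two classes, so we may change its numerator at will. If it lies on a facet $g_1$ and $\beta$ on a different facet $g$, choose a numerator $f'\notin\cl(g_1,g)$, insert jogs $f'/g$ until it is dominant in $[g]$, turn, and deepen. Thus we may assume that $\alpha'$ is dominant and has the same step $f/g$ as $\beta$. Let $\eta=f/h$ be the jog of $\beta$.

If $a,b\ne g$ lie in one block and $[a]\neq[b]$, then $a/b$ or $b/a$ is a jog. Such pairs connect $C_\sigma-g$ and every lower block. Hence the jogs and $f/g$ generate $\Lambda_\sigma$, and there are products of jogs $\xi,\xi'$ such that $\alpha'\xi$ and $\beta\xi'$ lie on the same lattice line.

For large $k$, apply $\eta^{2k}$ and then $\xi$ to $\alpha'$. Sprout $\beta'$ from $\beta$ along $\eta$, move it to $\beta\eta^k$, and apply $\xi'$. The rays stay separated, as for a push. Now $\alpha'$ is the translate of $\beta'$ by $\eta^k$, and both are below all other rays in $[h]$. Let $\alpha'$ continue with step $h/g$. After $k$ steps it meets $\beta'$. We end both rays there and cut the last edge of $\beta'$. During this approach the sites and fillings are distinct elements of one $B$-set with $f,g,h\in B$, so (P1) applies.
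\end{proof}

A \textbf{port} is a parked ray. In the minor we identify it with a copy of its terminal. For ports $j,k$ in one channel, we write $[j,k]$ for the link produced by (c), and we let $[j,j]$ be a loop. Then
\begin{equation}\tag{L}
\begin{gathered}
\text{each of $j$, $k$, $[j,k]$ lies in the closure of the other two,}\\
[j,l]\in\cl([j,k],[k,l]).
\end{gathered}
\end{equation}
The second statement is Lemma~\ref{lem:cycle}. After each of the constructions below, we discard the tails of the bare rays.

\subsection{Hubs}

A monomial $u$ lies in a channel of every flag. The next proposition provides any number of independent copies of this junction.

\begin{proposition}\label{prop:hub}
There is a tree $\sT$, whose vertices are the flags, with the following property. For each edge $\sigma\sigma'$ of $\sT$ and each monomial $u$, we can add to any members of a system a \textbf{hub centered at $u$}. This is a core whose minor has rank one, with non-loop ports $j$ and $j'$ in the channels $u\Lambda_\sigma$ and $u\Lambda_{\sigma'}$. If $j,j'$ and $k,k'$ are the ports of two hubs with the same edge and center, then
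\begin{equation}\tag{H}
[j,k]\parallel[j',k'].
\end{equation}
This includes an \textbf{elementary} hub, with core $\{u\}$, with which we may begin new members.
\end{proposition}

\begin{proof}
\emph{The tree.} The graph in which two flags are adjacent when they differ in one flat is connected. We find a connected spanning subgraph with edges of two types, and let $\sT$ be a spanning tree of it. Fix a good facet $g_\sigma$ of each flag.

An edge has \emph{type I} if the flags share a step $f/g$, with the same circuit, for which both have a target. If they have the same hyperplane, take $g=g_\sigma$ and $f\in C_\sigma\setminus\cl(g_\sigma,g_{\sigma'})$. Otherwise they agree up to a flat $X$ of rank $r-2$. If $X$ is dependent, take a step inside $X$. If $M/X$ has a parallel class $P$ with at least two elements, we keep only the pairs in which $\sigma$ has hyperplane $X\cup P$. For these we take $f,g\in P$, with $g=g_{\sigma'}$ if $g_{\sigma'}\in P$.

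There remains the case that $X$ is independent and $M/X$ is simple. Then $E'=E\setminus X$ has at least five elements, $C_\sigma=E'-e$ and $C_{\sigma'}=E'-e'$. The edge has \emph{type II} if there are distinct elements with
\[
a,b,c\in C_\sigma,\qquad a,c,d\in C_{\sigma'},\qquad b,d\notin\cl(a,c),
\]
such that both flags have a good facet outside $\cl(b,d)$.

Try $b=e'$ and $d=e$. If $E'-e-e'$ contains an independent triple, one of its sides misses $e$ and $e'$. Otherwise it spans a line, which misses both because cocircuits have rank at least $3$. This gives $a$ and $c$.

Suppose that $\sigma$ has no good facet outside $\cl(e,e')$. By Lemma~\ref{lem:good}, $C_\sigma$ is covered by two lines meeting in $C_\sigma$. If both had three or more points, all points but the common one would be good. So $C_\sigma$ consists of a line and a point $v$. As $v$ is good, it lies in $\cl(e,e')$. Thus the line misses exactly the two points $e,v$ of $E'$, and $e'$ lies in $\cl(e,v)$, which has at most three points of $E'$.

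If only one line misses exactly two points of $E'$, then the failing pairs lie within three points, and the other pairs connect $E'$. If two lines do, then $E'=\{o,s,s',t,t'\}$ with lines $oss'$ and $ott'$. In that case the pairs $st$, $st'$, $s't$ succeed. For $(e,e')=(o,s)$ we take $(a,b,c,d)=(s',t',t,o)$, with good facet $s'$ for both flags.

For an edge of type II, the two good facets are targets for steps $f/b$ and $f'/d$ with $f,f'\in\{a,c\}$, since $a,b,c$ and $a,c,d$ are independent.

\emph{The cores.} Translate so that $u=1$. The \emph{reference rays} start at $1$. In type I there is one, with step $f/g$, and in type II there are two, with steps $f/b$ and $f'/d$. We define a set $\sS$ containing their simplices and a subset $Z$ containing their insulation, with $1\notin\cl(Z)$.

In type I, let $\sS$ be the union of the simplices and $Z$ the insulation. The core of a hub is the single monomial $(f/g)^K$, for large $K$.

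In type II, let $\sS$ consist of the monomials with no negative exponents outside $\{b,d\}$. Let $I$ consist of those $w\in\sS$ with $w(X)>0$. Let $Z$ consist of $I$, the $w\in\sS$ with $w(e)>0$ and $w(d)\geq0$, and the $w\in\sS$ with $w(e')>0$ and $w(b)\geq0$. Any two elements of $E'$ span $M/X$. Hence $Z$ is spanned modulo $I$ by
\[
y_i=ea^{i-1}/b^i\qquad\text{and}\qquad y_i'=e'a^{i-1}/d^i,\qquad i\geq1.
\]
By Lemma~\ref{lem:order} for the chains $X\subset X+b$ and $X\subset X+d$, the monomials $1,y_i,y_i'$ are independent modulo $I$. So $1\notin\cl(Z)$. The core of a hub is
\[
\Theta=\bigcup_{\substack{k,l\geq0\\ \max(k,l)=K}}E\cdot\Sym_{k+l-1}\{a,c\}\big/b^kd^l,
\]
in which we contract $Z\cap\Theta$. Its terminals are $(f/b)^K$ and $(f'/d)^K$.

Put $R_{k,l}=\Sym_{k+l}\{a,c\}/b^kd^l$. The $(k,l)$ part of $\Theta$ is spanned by $R_{k,l}$ modulo $I\cap\Theta$, and it contains $R_{k-1,l}$ and $R_{k,l-1}$. So $R_{K,K}$, which has $2K+1$ elements, spans $\Theta$ modulo $I\cap\Theta$. On the other hand, $Z\cap\Theta$ spans $y_i$ and $y_i'$ modulo $I$ for all $i\leq K$. Hence the minor of $\Theta$ has rank at most one. The terminals are not loops, because they are parallel to $1$ in $N/Z$.

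In both types we add the tails of the reference rays from the terminals on, as bare rays. Proposition~\ref{prop:route}(b) then gives the two ports. The elementary hub is the case in which the bare rays start at the core $\{1\}$.

\emph{Freeness.} First make the parked rays low enough for the reference rays to count as bare rays. In type I we are adding the tail of a bare ray, and there is nothing more to check.

In type II, fix the box and take $K\gg L$. We have $\Theta\subset\Delta=\Sym_{2K}(E)/b^Kd^K$. For a basis $B\ni b,d$, the set $\Delta$ is spanned by its monomials in $B$. On the facet $b$, these have nonnegative level in every class except $[d]$. Each parked ray has a mark other than $[d]$, so in each layer we can remove the parked rays, from the last to the first, and then apply (P1). The same holds on the facet $d$. Thus the tails of all rays are independent modulo $\Delta$ and the box together.

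Finally, every $w\in\Theta$ satisfies $w(\cl(a,c))\geq K-1$. The box is spanned by a $B'$-set with $a,c\in B'$, on which this function is bounded independently of $K$. By Lemma~\ref{lem:order}, $\Theta$ is skew to the box.

\emph{Proof of (H).} For each edge and center in use we keep one more member, the \emph{witness}. Its only core is $\sS$, with $Z$ contracted. It contains the paths that leave the reference rays, for all hubs with this edge and center, and the paths that link corresponding ports.

The witness stays free. In type I its core behaves as a bare ray. In type II the core is spanned by its monomials in $B\ni b,d$, and it leaves the box only on the facets $b$ and $d$. A path from the reference ray on the facet $b$ has negative level in the class of its target, which is not $[d]$, whereas the core has nonnegative level there. So the proof of Lemma~\ref{lem:moves} applies to it. After turning, it stays on its target, as do the linking paths, and the core plays no role there. The facet $d$ is symmetric.

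In the minor of the witness, $[j,k]$ and $[j',k']$ are loops by Lemma~\ref{lem:cycle}, since the reference rays close the cycles. By Lemma~\ref{lem:free}, the terminals are not loops. Let $T$ be the contracted set of the subnetwork formed by the two hubs and the two linking paths. All of $T$ is contracted in the witness, so $T$ and the two links do not span a terminal. Modulo $T$ and $[j,k]$, all four terminals are parallel and they span $[j',k']$. Hence $[j',k']\in\cl(T+[j,k])$. The converse follows by symmetry.
\end{proof}

To \textbf{attach} a hub to a port $j$, we add a hub with a port $k$ in the channel of $j$, and contract $[j,k]$. By Lemma~\ref{lem:free} and (L), this link is skew to the earlier minor, which is therefore unchanged.

To \textbf{spread} $j$ at a monomial $u$ of its channel, we attach hubs centered at $u$ along $\sT$. This gives a port $j^\sigma\parallel j$ in $u\Lambda_\sigma$ for every flag $\sigma$. If $j$ and $k$ are both spread at $u$, then by (H) and (L) the closure of $[j^\sigma,k^\sigma]$ does not depend on $\sigma$.

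\subsection{Stars}

An \textbf{arm} at a monomial is a bare ray starting there, together with a flag and a target, and later with the port obtained from Proposition~\ref{prop:route}(b). A \textbf{star} is a core $mE$ with arms on distinct facets, where an arm at $me$ may not lie on the facet $e$. Let $\Lambda$ be the group generated by all $\Lambda_\sigma$. It consists of the monomials of degree zero on each component of $M$.

\begin{lemma}\label{lem:star}
Let $S$ be a set of at least two elements of one component. A star with one arm at $me$ for each $e\in S$, and with $mS\subset\Lambda$, can be used to begin a member. If $|S|=3$, such a star can be added to any members.
\end{lemma}

\begin{proof}
Every element is a facet of some flag, so we can choose the facets by a cyclic permutation of $S$. A star on its own is free, because each layer outside the core meets just one ray.

Now let $|S|=3$ and $a\in S$. In each component choose an element outside $S$, and let $z(e)$ be the one in the component of $e$. Put $m=a^{-1}\prod_{e\in E}(z(e)/e)^K$ with $K\gg L$. Then every class has level at least $K-1$ in absolute value on $m$. Peel the facets in $S$ up to the core, and then peel the core along one of them. In each layer the last remaining parked ray has a mark other than the class of the numerator of the arm. In that mark its level is far from that of the star, so one of the two can be removed by (P2). This proves freeness.

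It remains to bring the parked rays below the new bare rays. We deepen them as in Proposition~\ref{prop:route}(a). At every moment each parked ray is far from the bare ray in at least one mark, so the rays stay separated.
\end{proof}

\begin{proposition}\label{prop:star}
When such a star is added, we can complete its arms to ports $j_e$, and spread each $j_e$ at $me$, so that
\begin{equation}\tag{S}
[j_e^\sigma,j_{e'}^\sigma]\in\cl(mF_{i-1})\qquad\text{for every flag $\sigma$ and all }e,e'\in S\cap(F_i\setminus F_{i-1}).
\end{equation}
\end{proposition}

\begin{proof}
At each $me$ with $e\in S$, list the given arm, one arm for each flag and each of its facets, and the two arms of each elementary hub centered there. Begin the following new members:
\begin{itemize}
\item each core $\{me\}$ with at most three of its arms on distinct facets, where the two arms of an elementary hub of type I may share their ray;
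\item each star with core $mE$ and at most three of the listed arms.
\end{itemize}
They are free, as in Lemma~\ref{lem:star}. Complete every arm to a port and spread it, in all members that contain it, and add all possible links.

Call two arms $j,k$ in a member with core $\{me\}$ \emph{matched} if $[j^\sigma,k^\sigma]$ is a loop. By Lemma~\ref{lem:free} this does not depend on the member. By (L) the relation is transitive among three arms of one member. Arms with the same flag are matched by Lemma~\ref{lem:cycle}, and the arms of an elementary hub are matched by (H).

So in a matched pair we may replace either arm by an arm of the same flag on an unused facet. Each flag has at least four facets, so in this way we reach every pair with the same two flags and distinct facets. Proceeding along $\sT$, we find that any two arms at $me$ on distinct facets are matched.

Now consider a star with two arms, at $me$ and $me'$. If both have flag $\sigma$, then (S) holds by Lemma~\ref{lem:cycle}. In general we can replace first one arm and then the other by an arm of flag $\sigma$, passing through stars with three arms, since only three facets are forbidden each time. The exchanged arms are matched, so by (L) the truth of (S) does not change. Thus (S) holds in every star with two arms, and hence in every member that contains one.
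\end{proof}

\section{Coordinates}\label{sec:coordinates}

\subsection{Addition}

From now on all channels lie in $\Lambda$. Any two of them are connected by a chain of hubs.

Since $M$ has a circuit with at least three elements, there are a flat $X$ of rank $r-2$ and elements $a,b,c$ that are pairwise independent in $M/X$. Add a star with $S=\{a,b,c\}$, and contract $mX$ in its core. Let $\sigma,\sigma'$ be flags through $X$ with hyperplanes $\cl(X+c)$ and $\cl(X+b)$. Put $z=j_a^\sigma$ and $x=j_b^\sigma$, and obtain a port $y$ in their channel by spreading $j_c^{\sigma'}$ at $ma$. These three ports are pairwise independent, and by (S) and (H) they satisfy
\begin{equation}\label{eq:sum}
[z,x]\in\cl(y)\qquad\text{and}\qquad[z,y]\in\cl(x).
\end{equation}
We can carry them to any channel by attaching hubs. There we can identify any two of them with two given independent ports, by contracting two links. We call this \textbf{attaching an adder}. It leaves the earlier minor unchanged.

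A \textbf{run} builds a system with a distinguished main member, which is initially empty or a star. Each stage adds to the main member an unattached hub, a link, an attached hub or an attached adder. We require that there be infinitely many unattached hubs, and that every possible link and attachment be eventually made. The limit of the minors of the main member is a countable finitary valuated matroid $\Omega$. Flats and closures now refer to $\Omega$.

Fix a channel. For a flat $F$, write $x\equiv_Fy$ if $[x,y]\in F$. By (L) this is an equivalence relation on ports. Identify two ports if their link is a loop, and let $A^*$ be the resulting set. It has infinite rank.

\begin{lemma}\label{lem:group}
The set $A=A^*\cup\{0\}$, with $0$ a loop, is an abelian group. Flats meet it in subgroups, and $x-y\parallel[x,y]$ for independent $x,y$. Attaching a hub gives an isomorphism between the groups of two channels, which sends each element to a parallel one.
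\end{lemma}

\begin{proof}
For independent $x,y$, let $x+y$ be an element $z$ satisfying \eqref{eq:sum}. It exists by the adders. It is unique, because the link of two solutions lies in $\cl(x)\cap\cl(y)$. In the same way, for independent $z,x$ there is a unique $y$ with $x+y=z$, and $y\parallel[z,x]$.

Let $x,y,z$ be independent. Both $(x+y)+z$ and $x+(y+z)$ are congruent to each of $x,y,z$ modulo the closure of the other two. Their link lies in all three closures, so they are equal.

Let $\tau_x$ be the permutation $z\mapsto x+z$ of $A^*\setminus\cl(x)$. Identify two such partial permutations if they agree outside a flat of finite rank. The map $x\mapsto\tau_x$ is injective and never gives the identity. For independent $x,y$ we have $\tau_x\tau_y=\tau_{x+y}$. If $x\parallel y$, then $y$ is a sum of two elements outside $\cl(x)$. So the $\tau_x$ generate an abelian group.

Let $\tau$ be a word in the $\tau_x^{\pm1}$ with $x$ in a flat $F$ of finite rank, and let $z\notin F$. By induction, $\tau(z)\equiv_Fz$ and $\tau\tau_z=\tau_{\tau(z)}$. If $\tau(z)=z$, then $\tau=1$. Otherwise the link $[\tau(z),z]$ is a non-loop of $F$, so $\tau(z)$ and $z$ are independent. Then $\tau(z)=y+z$ with $y\in F$, and $\tau=\tau_y$. This identifies the group with $A$ and shows that flats give subgroups.

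By (H), attaching a hub gives a well-defined bijection that preserves the closures of ports and links. It therefore preserves \eqref{eq:sum}.
\end{proof}

\subsection{The Skew Field}

For $u\in\Lambda$, identify the groups of all channels through $u$ by means of hubs centered at $u$, and call the result $A_u$. For $s\in\Lambda_\sigma$, the channels $u\Lambda_\sigma$ and $us\Lambda_\sigma$ coincide, which gives an isomorphism $s^\sigma\colon A_u\to A_{us}$. Hence the free product $\Gamma$ of the groups $\Lambda_\sigma$ acts on $\bigsqcup_uA_u$, and it sends each element to a parallel one.

Let $G$ be the kernel of $\Gamma\to\Lambda$, and put $R=\mathbb Z[G]$. Then each $A_u$ is an $R$-module in which flats give submodules. For a matrix $Q$ over $R$ with $k$ columns, let $\rho(Q)$ be the rank in $\Omega$ of the entries of $Qx$, where $x\in A_1^k$ is independent.

We use the following theorem \cite{Mal}, \cite[Theorem 4.4.1]{Coh}. Let $\rho$ be a function from the matrices over a ring $R$ to the nonnegative integers, with $\rho(0)=0$, $\rho(1)=1$ and
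\begin{gather*}
\rho(QQ')\le\min(\rho(Q),\rho(Q')),\\
\rho\begin{pmatrix}Q&P\\0&Q'\end{pmatrix}\geq\rho(Q)+\rho(Q'),\quad\text{with equality if }P=0.
\end{gather*}
Then $\rho$ is the rank function of a homomorphism from $R$ to a skew field generated by the image, which is unique up to isomorphism over $R$.

\begin{lemma}\label{lem:rank}
The function $\rho$ is well defined and satisfies these conditions.
\end{lemma}

\begin{proof}
We claim that $\rk(Qy)\leq\rk(Qx)$ for independent $x\in A_1^k$ and arbitrary $y\in A_1^k$. Suppose first that $x$ is skew to $y$. Then the entries of $x-y$ are skew to $y$. Contracting them preserves the rank of $Qy$ and makes it equal to the rank of $Qx$. In general we pass through an independent tuple skew to both $x$ and $y$.

The claim shows that $\rho$ is well defined and that $\rho(QQ')\leq\rho(Q)$. Also $\rho(QQ')\le\rho(Q')$, because $Q'x$ spans $QQ'x$. For the block matrix, contract the variables of the second block column. Equality for $P=0$ holds by skewness.
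\end{proof}

Let $D_0$ be the resulting skew field. For independent $x_i\in A_1$, the matroid on $\sum Rx_i$ is then the one induced by the left $D_0$-vector space with basis $(x_i)$.

\subsection{The Valuation}\label{sec:valuation}

For parallel non-loops $x,y$ of a valuated matroid, let $\gap(x,y)$ be the difference of their coordinates at any point of the tropical linear space where these are finite. It is unchanged by contractions in which they remain non-loops. For a step $f/g$ in the block $F_i\setminus F_{i-1}$ of $\sigma$, let $\omega(f/g)$ be $\gap(f,g)$ in $\sV/F_{i-1}$. This defines a homomorphism on each $\Lambda_\sigma$, and so a homomorphism $\omega\colon\Gamma\to\mathbb R$.

When a port of flag $\sigma$ with terminal $v$ is regarded as an element of $A_u$, we rescale it by subtracting $\omega((v/u)^\sigma)$ from its coordinate. The gap across a contracted edge is the value of $\omega$ on its step. So two ports have gap zero once their link is contracted. The two ports of a hub centered at $u$ also have gap zero, since this can be computed in $N/Z$, where the reference rays join both to $u$. Hence the rescaling is consistent, and $\gap(\gamma x,x)=\omega(\gamma)$ for $\gamma\in\Gamma$. Moreover, for a flat $F$ and $x,y\in A_u\setminus F$,
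\begin{equation}\tag{G}
x-y\in F\quad\Longrightarrow\quad\gap(x,y)=0\ \text{ in }\Omega/F.
\end{equation}
Indeed, either $x=y$, or $x$ and $y$ are independent and their link lies in $F$.

\begin{lemma}\label{lem:val}
The gaps define a valuation on $D_0$ that agrees with $\omega$ on $G$.
\end{lemma}

\begin{proof}
Take an infinite independent sequence $x_i\in A_1$, and let $W$ be the $D_0$-space with this basis. As $D_0$ is countable, there is a linear map $\pi\colon W\to D_0^2$ that takes the set of the $x_i$ onto $D_0^2$. Let $T=\ker\pi\cap\sum Rx_i$. Sending $\pi(x_i)$ to the class of $x_i$ gives an $R$-linear map $D_0^2\to W/D_0T$. It is $D_0$-linear because $R$ generates $D_0$, so $T$ spans $\ker\pi$. By (G), contracting $T$ gives a valuated matroid on $D_0^2$. Its underlying matroid is the linear one, and it again satisfies (G).

For $w\neq0$ put $\val_w(\lambda)=\gap(\lambda w,w)$. If $w,w'$ are independent, contract $w-w'$ and apply (G) to the pairs $w,w'$ and $\lambda w,\lambda w'$. This gives $\val_w=\val_{w'}$. So $\val=\val_w$ does not depend on $w$, and hence $\val(\lambda\lambda')=\val\lambda+\val\lambda'$.

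By (G), the valuated circuit on $\{y,z,y+z\}$ has equal coefficients whenever $y,z$ are independent. Take $y=\lambda w+w'$ and $z=\lambda'w-w'$, and contract $w'$. This gives $\val(\lambda+\lambda')\geq\min(\val\lambda,\val\lambda')$.

Each value is computed from finitely many $x_i$ and finitely many elements of $T$. Two such computations on skew sets are parts of a single choice of $(x_i)$ and $\pi$. Comparing through a third computation, we see that $\val$ does not depend on the choices.
\end{proof}

\begin{proposition}\label{prop:canonical}
The functions $\rho$ and $\val$ do not depend on the run, and they are invariant under conjugation by $\Gamma$.
\end{proposition}

\begin{proof}
Any one value is determined by a finite initial part of a run. Take such parts of two runs. After deepening, we may regard them as one system with two main members. Continue both runs, and interleave with them a third run that starts from the empty network and whose additions are made to both main members. The value can be computed from any independent elements. So in each of the two runs it equals the value in the third.

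An element $\gamma\in\Gamma$ over $u\in\Lambda$ maps $A_1$ to $A_u$, preserving ranks and gaps. So the functions defined by $A_u$ are the conjugates of $\rho$ and $\val$ by $\gamma$. But $N$ is translation invariant, and the translate of our run by $u^{-1}$ is a run in which $A_u$ has become $A_1$. The invariance now follows from the first statement.
\end{proof}

By uniqueness of $D_0$, conjugation by each element of $\Gamma$ extends to an automorphism of $D_0$, and this automorphism preserves $\val$. Choose $\gamma_u\in\Gamma$ over each $u\in\Lambda$, and form the crossed product $\bigoplus_uD_0\gamma_u$. Since $\Lambda$ is free abelian of finite rank, this is an iterated skew Laurent polynomial ring. It therefore has an Ore skew field of fractions $D$. Put
\[
\val\Bigl(\sum\lambda_u\gamma_u\Bigr)=\min_u\bigl(\val\lambda_u+\omega(\gamma_u)\bigr).
\]
This is a valuation, as one sees by ordering $\Lambda$ and multiplying the first terms of least value. It extends to $D$. We thus have a homomorphism $\Gamma\to D^\times$ on which $\val$ agrees with $\omega$.

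\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \cite[Theorem 1.4]{And}, Proposition~\ref{prop:easy} and Lemma~\ref{lem:reduce}, it remains to find a commuting realization under our standing assumptions. Fix a basis $B$ of $M$, and use variables $t_b$ for $b\in B$.

\emph{The forms.} Let $E_0$ be a component, and take a run that starts with a star on $S=E_0$. Its ports give elements $v_e\in A_{me}$ parallel to $me$. By (S), for distinct $e,e'\in E_0$ in a block $F_i\setminus F_{i-1}$ of $\sigma$,
\begin{equation}\label{eq:ports}
v_e-(e/e')^\sigma v_{e'}\in\cl(mF_{i-1}).
\end{equation}
For $e\in E_0$ and $b\in B$, put $a_{eb}=0$ if $e\in\cl(B-b)$. Otherwise put $a_{eb}=(e/b)^\sigma$ for a flag $\sigma$ with hyperplane $\cl(B-b)$. By \eqref{eq:ports}, the element $v_e-\sum_ba_{eb}v_b$ lies in $\cl(m(B-b))$ for every $b\in B$. Hence it is zero.

After moving the $v_e$ into $A_1$ by elements of $\Gamma$, they all lie in the module generated by the independent elements $v_b$. The matroid of this module is linear over $D_0$. Therefore the forms $\ell_e=\sum_ba_{eb}t_b$ over $D$ represent $M|E_0$, and they inherit \eqref{eq:ports}.

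By Proposition~\ref{prop:canonical}, the same $D$ serves for all components. We obtain forms $\ell_e$, for $e\in E$, that represent $M$ and satisfy
\begin{equation}\label{eq:forms}
\ell_e\equiv(e/e')^\sigma\ell_{e'}\pmod{\textstyle\sum_{f\in F_{i-1}}D\ell_f}
\end{equation}
whenever $e,e'$ lie in a block $F_i\setminus F_{i-1}$ of a flag $\sigma$. For a fixed flag, all the coefficients in \eqref{eq:forms} commute, because $\Lambda_\sigma$ is abelian.

\emph{The valuations.} Let $C$ be a circuit with $e\in C$, and write $\ell_e=\sum_{e'\in C-e}\lambda_{e'}\ell_{e'}$. Applying \eqref{eq:forms} to a flag through $\cl(C-e-e')$ and $\cl(C)$ shows that $\val\lambda_{e'}$ is $\gap(e,e')$ in $\sV/(C-e-e')$. These numbers are the coefficients of the valuated circuit of $\sV$ on $C$, normalized at $e$. So the forms realize $\sV$.

\emph{Commutativity.} We verify \eqref{eq:manin}. The nonzero entries of column $i$ are coefficients for one flag, with hyperplane $\cl(B-i)$, so they commute. For distinct $i,j\in B$, write $(p,q)=(a_{ei},a_{ej})$ and $(p',q')=(a_{fi},a_{fj})$. We must show that $[p,q']+[q,p']=0$.

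Suppose that $p,q\neq0$. Modulo the hyperplane $\cl(B-i-j+e)$ we have
\[
\ell_i\equiv-p^{-1}q\,\ell_j\qquad\text{and}\qquad \ell_f\equiv(q'-p'p^{-1}q)\,\ell_j.
\]
So $p^{-1}q$ commutes with $q'-p'p^{-1}q$. Use $qq'=q'q$ to cancel $q$ on the right of this identity, then multiply by $p$ on both sides and use $pp'=p'p$. The result is $q'p-qp'=pq'-p'q$, as required. The case $p',q'\neq0$ is symmetric.

Otherwise each of the two rows contains a zero. Up to exchanging $i$ and $j$, the only case needing proof is $q=p'=0$ with $p,q'\neq0$. Then $p$ and $q'$ are both coefficients for a flag through $\cl(B-i-j)$ and $\cl(B-j)$, so they commute.
\end{proof}

Corollary~\ref{cor:skew} follows by forgetting the valuation and the commutativity.

\subsection{Open Questions}

Our proof recovers $\sV$ from its symmetric powers. It does not show that the given powers are the ones that Proposition~\ref{prop:easy} builds from the forms.

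\begin{question}
For which $\sV$ does every infinite sequence of symmetric powers come from a commuting realization?
\end{question}

The rank condition, which corresponds to the weight $1$, enters at every stage through Lemma~\ref{lem:order}.

\begin{question}
Is there a similar description of the tropical linear spaces that are varieties of tropical ideals when given a constant weight greater than $1$?
\end{question}

\end{document}
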